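# Polynomial Lebesgue constants for random Leja points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random Leja points are drawn one at a time, each with density proportional to a power of the modulus of the polynomial vanishing at its predecessors. We prove that their Lebesgue constants are almost surely bounded by a fixed power of $n$ on real compact sets satisfying Markov and Nikolskii inequalities, on systems of smooth Jordan curves, and on the disc with area measure. For all planar sets satisfying these inequalities we obtain the bound $\exp(C\sqrt n\log n)$. The same estimates hold for the Metropolis–Hastings and random mesh versions of the points. This answers a question of Pouchol.

The proof compares local partition functions across scales and shows that each scale costs a bounded amount on average.

## 1. Introduction

### 1.1 Stability of sequentially sampled nodes.

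Let $x_0,x_1,\dots$ be distinct points of a compact set $K\subset\mathbb C$, and let $\|\cdot\|$ be the supremum norm on $K$. Set

$$P_n(z)=\prod_{j<n}(z-x_j),\qquad \Lambda_n=\Big\|\sum_{k<n}\Big|\frac{P_n(z)}{(z-x_k)P_n'(x_k)}\Big|\Big\|.$$

The Lebesgue constant $\Lambda_n$ is the norm of the interpolation operator at the first $n$ nodes. Leja's rule [10] chooses $x_n$ to maximize $|P_n|$, which requires a global optimization at every step.

Pouchol [12] proposed to sample $x_n$ with density proportional to $|P_n|$ instead, and introduced two practical variants. He proved that all three sequences equidistribute. His experiments with the two variants, on the interval, the disc and polygons, indicate polynomial growth of $\Lambda_n$. He describes general estimates on $\Lambda_n$ for these families as a completely open problem. We separate it into two questions.

**Problem 1.** *Estimate $\Lambda_n$ for random Leja points and their variants on general compact sets.*

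**Problem 2.** *Show that $\Lambda_n$ grows polynomially, with a deterministic exponent.*

We give a subexponential bound for Problem 1 under the hypotheses of [12]. We solve Problem 2 for real sets, smooth curves and the disc. It remains open for polygons.

### 1.2 Results.

Let $\sigma$ be a probability measure without atoms and with compact support $K$. Write $\|p\|_\beta=(\int|p|^\beta d\sigma)^{1/\beta}$. We assume that there are $C_0,\kappa,\kappa'>0$ such that, for all $n\ge1$ and all polynomials $p$ of degree at most $n$:

- **(A1)** $\|p\|\le C_0n^{\kappa}\|p\|_1$ (Nikolskii inequality);
- **(A2)** $\|p'\|\le C_0n^{\kappa'}\|p\|$ (Markov inequality).

These hold for length on finite unions of intervals or smooth curves, and for area on Lipschitz domains.

**Definition 1.1.** Fix $\beta>0$, $\alpha>\kappa$, $n_0\ge1$, and distinct points $x_0,\dots,x_{n_0-1}\in K$. Put

$$d\rho_n=\|P_n\|_\beta^{-\beta}\,|P_n|^\beta\,d\sigma .$$

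For $n\ge n_0$, given $\mathcal F_n=\sigma(x_0,\dots,x_{n-1})$, choose $x_n$ by one of the following rules.

- *Random Leja points:* $x_n$ has law $\rho_n$.
- *Metropolis–Hastings points:* $x_n$ is the state after $\lceil n^\alpha\rceil$ steps of the independence sampler with target $\rho_n$, whose initial state and proposals have law $\sigma$.
- *Random mesh points:* $x_n$ maximizes $|P_n|$ among $\lceil n^\alpha\rceil$ independent samples from $\sigma$.

The case considered in [12] is $\beta=1$. Our main result is the following.

**Theorem 1.2.** *Assume (A1), (A2) and one of the following:*

1. *$K\subset\mathbb R$;*
2. *$K$ is a finite union of disjoint $C^\infty$ Jordan curves, exterior to one another;*
3. *$K$ is the closed unit disc and $\sigma$ is normalized area.*

*There is a constant $C=C(\sigma,\beta,\alpha)$ such that, for each of the three families, almost surely $\Lambda_n\le n^C$ for all large $n$.*

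Polynomial growth cannot be avoided in general. On the unit circle $\|P_n\|\le1+\Lambda_n$, so Beck's theorem [2] gives $\limsup\log\Lambda_n/\log n>0$ for every sequence of nodes.

**Theorem 1.3.** *Assume only (A1) and (A2). There is $C=C(\sigma,\beta,\alpha)$ such that, for each of the three families, almost surely $\log\Lambda_n\le C\sqrt n\log n$ for all large $n$.*

On the line, Theorem 1.2 comes from an estimate which is uniform in both $n$ and $\sigma$.

**Theorem 1.4.** *Let $\sigma$ be any probability measure on $\mathbb R$ with finite moments and more than $n$ points in its support. Let $x_j$ have conditional law $\rho_j$ for $0\le j\le n$. For all $x\in\mathbb R$ and $0<\delta\le1/2$,*

$$\mathbb E\Big[\Big(\frac{\|P_n\|_\beta}{|P_n(x)|}\Big)^{\beta/2}\mathbf 1\big\{\delta\le|x_j-x|\le\delta^{-1}\text{ for all }j\le n\big\}\Big]\le\delta^{-C(\beta)}.$$

We record two consequences. The first is a rigidity estimate.

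**Corollary 1.5.** *Let $K=[-1,1]$ in Theorem 1.2, and let $\mu$ be the arcsine law. Almost surely, for large $n$,*

$$0\le\max_K\log|2^nP_n|\le C\log n,\qquad \sup_I\big|\#\{j<n:x_j\in I\}-n\mu(I)\big|\le C(\log n)^2,$$

*where $I$ ranges over intervals.*

The second concerns Gaussian elimination with randomized partial pivoting. Here the pivot is drawn from the active column with probability proportional to the $\beta$-th power of its modulus. On general matrices this rule can produce large growth [15].

**Corollary 1.6.** *Let $\xi_1,\dots,\xi_n\in[0,1]$ be $\delta$-separated, $\delta\le1/2$, and let $M=(p_j(\xi_i))$ with $\deg p_j=j$ for $0\le j<n$. With probability at least $1-\delta$, randomized partial pivoting gives a factorization $\Pi M=LU$ in which all entries of $L$ and $L^{-1}$ are at most $\delta^{-C(\beta)}$ in modulus.*

### 1.3 Related Works.

For deterministic Leja points, subexponential growth of $\Lambda_n$ was proved by Taylor and Totik [16] for a class of sets, and by Totik [17] for all nonpolar sets. Linear bounds are known on the disc [6], where the points are explicit.

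The closest work is that of Andrievskii and Nazarov [1]. They proved $\Lambda_n=O(n^{13/4})$ on finite unions of intervals, and Pouchol [13] refined their argument. Their method reads the sequence backward, repeatedly replaces a comparison point by an earlier node, and uses concavity of the logarithm on the line. We borrow this scheme. It also applies when $|P_n(x_n)|\ge\tau\|P_n\|$, with an exponent that grows like $\log(1/\tau)$. They note that their key lemma fails for complex points.

Random Leja points are known to satisfy this inequality with $\tau=n^{-C}$ [12]; they are pseudo-Leja points in the sense of Białas-Cież and Calvi [3]. Inserting this value in [1] gives only $\exp(O(\log^2n))$ on the line. For random mesh points, $\tau$ can be taken independent of $n$. In that case Pouchol [12] deduced subexponential growth from [17], and on simple real sets a polynomial bound whose exponent depends on the draw.

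### 1.4 Proof Ideas.

We need to bound $|P_n(x)|$ from below in terms of $\|P_n\|$. About $\log n$ scales around $x$ are relevant. A pointwise comparison loses a power of $n$ at each of them, so we compare the integrals of $|P_t|^\beta$ over cells whose size is proportional to their distance from $x$.

Going backward in time, we follow one cell, and occasionally switch to a cell that has just received a node. Section 3 constructs a route of this kind for every sequence of nodes. A switch from $J'$ to $J$ at time $t$ costs the factor $\rho_t(J')/\rho_t(J)$, which is large only if an unlikely cell was hit.

The route depends on the future, and a union bound over its switching times would again cost $\exp(\log^2n)$. However, strict concavity gives a gain for every node that falls near the current cell. With these gains as weights, the sum over all routes has bounded expectation.

On curves, the kernel differs from that of the circle by a smooth term, which we absorb by a bootstrap. In the disc, concavity fails for nodes in a cone with vertex $x$. Subharmonicity shows that there are only $O(\log n)$ of these.

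### 1.5 Further Comments.

We have not tried to optimize the exponent in Theorem 1.2. For sets with corners, and for area measure on domains other than the disc, we prove only Theorem 1.3. We do not know whether $(\log n)^2$ can be replaced by $\log n$ in Corollary 1.5.

### 1.6 Organization.

Section 2 contains preliminary reductions. Section 3 constructs the routes, and Section 4 sums over them. Section 5 proves Theorems 1.2 and 1.4 and the corollaries. Section 6 proves Theorem 1.3.

## 2. Preliminary Results

Constants $c,C>0$ may change from line to line. They never depend on $n_0$ or on the initial points.

### 2.1 Polynomial inequalities.

Let $\deg p\le n$. Applying (A1) to $p^l$ gives

$$1\le C_0(nl)^\kappa\big(\sigma(|p|\ge\|p\|/2)+2^{-l}\big).$$

Taking $l=\lceil C\log(n+1)\rceil$, we obtain

$$\sigma(|p|\ge\|p\|/2)\ge c(n\log(n+1))^{-\kappa},\qquad \|p\|^\beta\le C(n\log(n+1))^{\kappa}\|p\|_\beta^\beta. \tag{2.1}$$

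If $p(w)=0$ with $w\in K$, then (A2) and Taylor's formula give $|p(z)|\le\|p\|\min(1,e^{C_0n^{\kappa'}|z-w|}-1)$ on $K$. Hence

$$\|p/(\cdot-w)\|\le2C_0n^{\kappa'}\|p\|. \tag{2.2}$$

### 2.2 The three families.

If the target has density at most $D$ relative to the proposal, the independence sampler is within $(1-1/D)^l$ of the target in total variation after $l$ steps [11]. By (2.1) and $\alpha>\kappa$, these errors are summable in $n$.

Thus Metropolis–Hastings points can be coupled with random Leja points sharing their first $n_1$ nodes, so that the two sequences agree forever with probability tending to one as $n_1\to\infty$. Since our constants do not depend on the initial points, this family needs no separate treatment.

By (2.1) and Borel–Cantelli, random mesh points almost surely satisfy

$$|P_t(x_t)|\ge\|P_t\|/2\qquad(t\ge n_0), \tag{2.3}$$

after increasing $n_0$ by a random amount. Our arguments for such sequences are deterministic.

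For random Leja points, $\mathbb P(|P_t(x_t)|\le\eta\|P_t\|_\beta\mid\mathcal F_t)\le\eta^\beta$. With (2.1) and (2.2), we conclude that in both cases, almost surely for large $n$,

$$|P_t(x_t)|\ge n^{-C}\|P_t\|\quad(t\le n),\qquad |x_s-x_t|\ge n^{-C}\quad(s<t\le n). \tag{2.4}$$

### 2.3 Reduction to one point.

For $m\le n$, define

$$\Delta(m,n,x)=\log\frac{\|P_n\|}{\|P_m\|}-\sum_{m\le j<n}\log|x-x_j|.$$

This is additive over adjacent time intervals. Define $\Delta_\beta$ in the same way with $\|\cdot\|_\beta$. By (2.1), $\Delta\le\Delta_\beta+C\log(n+1)$. We have

$$\frac{\|P_n\|}{|P_n'(x_k)|}=e^{\Delta(k+1,n,x_k)}\frac{\|P_{k+1}\|}{|P_k(x_k)|}.$$

Let $m_k=\max(k+1,n_0)$. By (2.2) and (2.4), almost surely for large $n$,

$$\log\Lambda_n\le C\log n+\max_{k<n}\Delta(m_k,n,x_k). \tag{2.5}$$

### 2.4 Harmonic measure.

Let $\Omega$ be the component containing $\infty$ of the complement of finitely many closed discs. Let $G$ be its Green function, extended by zero, and let $\omega$ be harmonic measure at a finite point $x\in\Omega$. We use the standard balayage identity

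$$\int\log|z-w|\,d\omega(w)=\log|z-x|+G(z,x)-G(\infty,x),\qquad z\neq x. \tag{2.6}$$

See [14] for the potential theory used below.

## 3. Routes Across Scales

This section is deterministic.

### 3.1 Cells and routes.

Let $\mathbb H=\{y\ne0:\operatorname{Im}y\ge0\}$ and $q=11/10$. Fix a small absolute constant $\varepsilon>0$. A point $y\in\mathbb H$ is *flat* if $\operatorname{Im}y\le\varepsilon|\operatorname{Re}y|$, and *steep* otherwise. There are three *cells* of each index $i\in\mathbb Z$:

$$\{y\text{ flat}:q^i\le\pm\operatorname{Re}y<q^{i+1}\},\qquad\{y\text{ steep}:q^i\le|y|<q^{i+1}\}.$$

Write $i(y)$ for the index of the cell containing $y$, so that $q^{i(y)}\le|y|\le2q^{i(y)}$. For a cell $J$ of index $i$, set

$$g(J,z)=q^{-2(i(z)-i)_+}.$$

**Lemma 3.1.** *If $\varepsilon$ is small enough, there is $c_0>0$ with the following property. Let $J$ be a flat cell of index $i$. Let $z$ be flat, and either on the other side of the imaginary axis or of index at least $i-1$. Then*

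$$\log|1-y/z|\le-\operatorname{Re}y\,\operatorname{Re}(1/z)-2c_0\,g(J,z),\qquad y\in J.$$

*Proof.* The function $\phi(u)=\log|1-u|+\operatorname{Re}u$ is negative on $(-\infty,q^2]\setminus\{0\}$, since $\log(0.21)+1.21<0$. Near zero it equals $-\operatorname{Re}(u^2)/2+O(|u|^3)$. It tends to $-\infty$ in a narrow sector around the negative axis.

By upper semicontinuity, for small $\varepsilon$ we therefore have $\phi(u)\le-c\min(|u|^2,1)$ whenever $|\arg(-u)|\le2\varepsilon$, and also whenever $|\arg u|\le2\varepsilon$ and $|u|\le(1+\varepsilon)q^2$. This applies to $u=y/z$. Finally, $\min(|u|^2,1)\ge g(J,z)/4$, and $\operatorname{Re}(y/z)\ge\operatorname{Re}y\operatorname{Re}(1/z)$ for $y,z\in\mathbb H$. ∎

Let $(y_j)$ be a sequence in $\mathbb H$. A *route across* $(t',t)$ consists of integers

$$t=s_0>s_1>\dots>s_p>s_{p+1}=t'$$

and cells $J_0,\dots,J_p$, of indices $i_0,\dots,i_p$, such that $y_{s_l}\in J_l$ for $1\le l\le p$. It starts at $J_0$ and ends at $J_p$. Define

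$$U_l=\sup_{y\in J_l}\sum_{s_{l+1}<j<s_l}\log\Big|1-\frac y{y_j}\Big|,\qquad \Gamma_l=\sum_{s_{l+1}<j<s_l}g(J_l,y_j),\qquad V=\sum_{l=1}^p(1+|i_l-i_{l-1}|).$$

Given $A\ge1$ and $B\ge0$, its *cost* is

$$\sum_{l=0}^p\big(U_l+c_0\Gamma_l+Bq^{i_l/2}\big)+AV. \tag{3.1}$$

A route across $(t',t)$ ending at a cell $J$ of index $i$ can be continued below $t'$ in two ways. We may *switch* to the cell of $y_{t'}$, at additional cost $A(1+|i-i(y_{t'})|)$. Or we may *stay* at $J$, at additional cost at most $\sup_J\log|1-y/y_{t'}|+c_0g(J,y_{t'})$.

In this section constants depend only on $A$.

**Proposition 3.2.** *Let $y_m,\dots,y_t$ have indices at least $i_*$, and let $N$ of them be steep. Suppose that $N=0$ or $B=0$. There is a route across $(m-1,t)$, starting at the cell of $y_t$, of cost at most*

$$C\big(1+N+i(y_t)-i_*+B|y_t|^{1/2}\big).$$

### 3.2 One scale.

**Lemma 3.3.** *Let $J$ be a flat cell of index $i$, and put $a=q^i$. Suppose that all $y_j$ with $t'<j<t$ are flat and of index at least $i-1$. Set*

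$$S=a\sum_{t'<j<t}\operatorname{Re}(1/y_j),\qquad Q=\sum_{t'<j<t}q^{2(i-i(y_j))}.$$

*There is a route across $(t',t)$, starting at $J$ and ending at an index $i'\ge i-1$, of cost at most*

$$C(1+B\sqrt a)-c\big(|S|+Q+q^{(i'-i)/2}\big).$$

*Proof.* By the symmetry $y\mapsto-\bar y$, assume that $J$ lies on the left. Put $L=1+220B\sqrt a$ and

$$S(u)=a\sum_{u<j<t}\operatorname{Re}(1/y_j).$$

If $S\le2L$, stay at $J$ throughout. Lemma 3.1 gives $U_0+2c_0\Gamma_0\le qS_+-S_-$, and $\Gamma_0\ge q^{-2}Q$. This proves the claim, so assume $S>2L$.

*First step: choice of the route.* Let $\mathcal R=\{u\in(t',t):\operatorname{Re}y_u>0\}$, which is nonempty. For $u\in\mathcal R$ put $b(u)=q^{i(y_u)-i}\ge1/q$. Let $u_1$ be the smallest $u\in\mathcal R$ with

$$S(u)\le L\,b(u)^{-1/2}. \tag{3.2}$$

It exists because $S(\max\mathcal R)\le0$.

Given $u_h$, let $u_{h+1}$ be the largest $u\in\mathcal R$ with $u<u_h$ and $b(u)\le q^{-2}b(u_h)$. Let $u_H$ be the last time obtained, and put $u_{H+1}=t'$. The route switches at $u_1,\dots,u_H$. By construction, Lemma 3.1 applies to every term of every $U_l$.

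*Second step: the linear terms.* Write $b_h=b(u_h)$ and $S_h=S(u_h)$. By (3.2), $U_0+2c_0\Gamma_0\le2L$. For $h\ge1$ we have $0\le a\operatorname{Re}(1/y_{u_h})\le1/b_h$. Hence, for some $b_h'\in\{b_h,qb_h\}$,

$$U_h+2c_0\Gamma_h\le q-b_h'(S_{h+1}-S_h).$$

The numbers $b_h'$ decrease. With $b_{H+1}'=0$, summation by parts gives

$$\Sigma:=\sum_{h=1}^Hb_h'(S_{h+1}-S_h)=\sum_{h=1}^H(b_h'-b_{h+1}')(S_{h+1}-S_1).$$

The times $u_2,\dots,u_H$ violate (3.2), and $S_{H+1}>2L$. Therefore $S_{h+1}\ge qLb_1^{-1/2}$ for $1\le h\le H$, whereas $S_1\le Lb_1^{-1/2}$. It follows that $\Sigma\ge L\sqrt{b_1}/10$. Keeping only the last term gives $\Sigma\ge(S-\sqrt qL)/q\ge2S/5$. Averaging these bounds,

$$\Sigma\ge\sqrt{b_1}/20+11B\sqrt{ab_1}+S/5.$$

*Third step: the remaining terms.* The terms of (3.1) containing $B$ sum to at most $B\sqrt a+11B\sqrt{ab_1}$. All cells of the route have index at least $i-1$, so $\sum_l\Gamma_l\ge q^{-2}Q-H$. Moreover,

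$$H+V\le C(2+\log_qb_1).$$

Up to an additive constant, the contribution of $H$ and $V$ is absorbed by $\sqrt{b_1}/40$. Since $q^{i'-i}=b_H\le b_1$, the lemma follows. ∎

### 3.3 Proof of Proposition 3.2.

*First step: flat points.* Suppose that $y_j$ is flat for $t'<j\le v_1$. Let $v_{h+1}$ be the largest $j\in(t',v_h)$ with $i(y_j)\le i(y_{v_h})-2$. When there is none, stop and put $v_{h+1}=t'$. Write $k_h=i(y_{v_h})$.

Lemma 3.3 applies to each block $(v_{h+1},v_h)$, starting at the cell of $y_{v_h}$. Let $T_h$ be the value of $|S|+Q$ for this block. We join the resulting routes by switching at the times $v_h$.

If a nonfinal block ends at index $i'$, the next switch costs $A(1+i'-k_h)+A(k_h-k_{h+1})$. The first term is absorbed, up to a constant, by $cq^{(i'-k_h)/2}$. Hence the block and the switch together cost at most

$$C_1(k_h-k_{h+1})+CBq^{k_h/2}-cT_h,$$

for some $C_1\ge A$. In the final block we use $-cq^{(i'-k_h)/2}\le C+C_1(k_h-i')$. The whole route, ending at an index $i'$, thus costs at most

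$$C+C_1(k_1-i')+CBq^{k_1/2}-cT_1. \tag{3.3}$$

This proves the proposition when $N=0$. From now on $B=0$.

*Second step: an arbitrary starting cell.* Let $J$ be any cell, of index $i$, and let $y_j$ be flat for $t'<j<t''$. We claim that some route across $(t',t'')$, starting at $J$ and ending at an index $i'$, costs at most

$$C+C_1(i-i'). \tag{3.4}$$

Form the blocks above with $v_1=t''-1$. Since $\log|1-u|\le-\operatorname{Re}u+|u|^2/2$, staying at $J$ during the times $v_{h+1}<j\le v_h$ costs at most $Cq^{i-k_h}(1+T_h)$ when $k_h>i$.

Let $h$ be the first block for which $k_h\le i$ or $T_h>q^{(k_h-i)/2}$. Staying at $J$ through all earlier blocks costs at most $C$, by summing a geometric series. If there is no such $h$, we are done.

Otherwise, switch at $v_h$ and use (3.3). The total cost is at most

$$C+A|k_h-i|+C_1(k_h-i')-cT_h.$$

If $k_h\le i$, this gives (3.4) because $C_1\ge A$. If $k_h>i$, it gives (3.4) because $(A+C_1)(k_h-i)-cq^{(k_h-i)/2}$ is bounded above.

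*Third step: steep points.* At a steep point, switch if its index is smaller than the current one, and stay otherwise. The additional cost obeys (3.4) in both cases. Between steep points, use the second step. There are at most $2N+1$ pieces, and the terms $C_1(i-i')$ telescope. ∎

## 4. Summing over Routes

This section does not use (A1) or (A2). Fix $n_0\le m\le t$, a point $x$, and a map $y:K\to\mathbb H\cup\{0,\infty\}$. Both $x$ and $y$ may be $\mathcal F_m$-measurable. Write $y_j=y(x_j)$, and let $N$ count the steep points among $y_m,\dots,y_t$.

We consider the condition

$$\sum_{s\le j<s'}\log\frac{|z-x_j|}{|x-x_j|}\le\sum_{s\le j<s'}\log\Big|1-\frac{y(z)}{y_j}\Big|+B|y(z)|^{1/2}, \tag{4.1}$$

for all $m\le s<s'\le t$ and all $z\in K$ with $y(z)\in\mathbb H$. The points $0$ and $\infty$ belong to no cell, and we set $g=0$ there. Terms with $y_j=\infty$ then contribute nothing to (3.1), and are deleted when Proposition 3.2 is applied.

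**Proposition 4.1.** *For random Leja points, there is a random variable $Y=Y(m,t,x)\ge0$ with $\mathbb E[Y\mid\mathcal F_m]\le C(\beta)$ and the following property. Almost surely, for all $B\ge0$ and $0<\delta\le1/2$, if (4.1) holds, $NB=0$, $\min_{m\le j\le t}|y_j|\ge\delta$ and $|y_t|\le1/\delta$, then*

$$\Delta_\beta(m,t,x)\le C(\beta)\big(\log(1/\delta)+N+B|y_t|^{1/2}\big)+\frac2\beta\log Y. \tag{4.2}$$

*For sequences satisfying (2.3), the same bound holds for $\Delta$, with $Y=1$.*

*Proof.* Write $\rho_s(J)$ for $\rho_s(y^{-1}J)$, and put $\theta=\beta c_0/2$. For a constant $A_0$ chosen below, give a route the weight

$$W=q^{-|i_0|}\rho_t(J_0)^{-1/2}e^{-A_0V}\prod_{l=1}^p\Big(\frac{\rho_{s_l}(J_{l-1})}{\rho_{s_l}(J_l)}\Big)^{1/2}e^{-\theta\Gamma_l}.$$

Let $Y$ be the sum of $W$ over all routes across $(m-1,t)$ that start at the cell of $y_t$. The denominators are almost surely positive.

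*First step: one switch.* Fix cells $J,J'$ of indices $i,i'$, and a time $s\ge m-1$. For $u>s$ put

$$Z_u=\exp\Big(-\theta\sum_{s<j<u}g(J,y_j)\Big),\qquad R_u=\mathbb E[g(J,y_u)\mid\mathcal F_u].$$

Since $0\le g\le1$, we have $\mathbb E[Z_u-Z_{u+1}\mid\mathcal F_u]\ge(1-e^{-\theta})Z_uR_u$. Also $R_u\ge\rho_u(J)$ and $R_u\ge q^{-2|i-i'|}\rho_u(J')$. Therefore

$$\begin{aligned}
\mathbb E\Big[\sum_{s<u<t}Z_u\mathbf 1_{\{y_u\in J\}}\Big(\frac{\rho_u(J')}{\rho_u(J)}\Big)^{1/2}\,\Big|\,\mathcal F_{s+1}\Big]
&\le q^{|i-i'|}\,\mathbb E\Big[\sum_{s<u<t}Z_uR_u\,\Big|\,\mathcal F_{s+1}\Big]\\
&\le\frac{q^{|i-i'|}}{1-e^{-\theta}}.
\end{aligned}\tag{4.3}$$

This bound does not depend on the length of the time interval.

*Second step: the expectation of $Y$.* Fix $p$ and the cells $J_0,\dots,J_p$. First use

$$\mathbb E\big[\mathbf 1_{\{y_t\in J_0\}}\rho_t(J_0)^{-1/2}\mid\mathcal F_t\big]\le1.$$

Then sum successively over $s_1,\dots,s_p$, applying (4.3) with $s=s_{l+1}$, $J=J_l$ and $J'=J_{l-1}$. Summing finally over the cells gives

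$$\mathbb E[Y\mid\mathcal F_m]\le3\sum_{i\in\mathbb Z}q^{-|i|}\sum_{p\ge0}\Big(\frac3{1-e^{-\theta}}\sum_{d\in\mathbb Z}q^{|d|}e^{-A_0(1+|d|)}\Big)^p.$$

This is finite for a large enough $A_0=A_0(\beta)$.

*Third step: comparison along a route.* Define

$$\nu_s(J)=\int_{y^{-1}J}|P_s|^\beta d\sigma\prod_{m\le j<s}|x-x_j|^{-\beta}.$$

For $l<p$, condition (4.1) gives

$$\frac1\beta\log\frac{\nu_{s_l}(J_l)}{\nu_{s_{l+1}}(J_l)}\le U_l+2Bq^{i_l/2}+\log\big(1+2q^{i_l-i_{l+1}}\big).$$

The last term accounts for $j=s_{l+1}$, and is at most $2(1+|i_l-i_{l+1}|)$. For $l=p$, the same bound holds with $\nu_m$ in the denominator and without the last term.

At each switch we use $\nu_s(J')/\nu_s(J)=\rho_s(J')/\rho_s(J)$. Multiplying along the route, and using $\rho_m(J_p)\le1$, we find

$$\exp\big(\tfrac\beta2\Delta_\beta(m,t,x)\big)\le q^{|i_0|}\,W\exp\big(\tfrac\beta2\,\mathrm{cost}\big).$$

Here the cost has parameters $A=2+2A_0/\beta$ and $2B$. Choose the route of Proposition 3.2. Since $W\le Y$, we obtain (4.2).

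Under (2.3), repeat the third step with $\beta=1$ and suprema in place of integrals. The start and each switch now lose a factor at most $2$. Thus $\Delta(m,t,x)\le\log2+\mathrm{cost}$ with $A=3$, and Proposition 3.2 applies again. ∎

## 5. Polynomial Growth

We repeatedly use the following consequence of Markov's inequality and Borel–Cantelli. Suppose that for each $n$ we have polynomially many nonnegative variables with polynomially bounded expectations. Then almost surely, for large $n$, they are all at most $n^C$.

### 5.1 Real sets.

Take $y(z)=z-x$. Then $N=0$, and (4.1) holds with $B=0$. Exponentiating (4.2) with $m=0$ proves Theorem 1.4.

For Theorem 1.2(1), take $x=x_k$, $m=m_k$, $t=n$ and $\delta=n^{-C}$, as (2.4) allows. Almost surely, $Y(m_k,n,x_k)\le n^C$ for all $k<n$ and large $n$. The theorem follows from (2.5). ∎

*Proof of Corollary 1.5.* The polynomial $P_n$ is the interpolation error of the monic Chebyshev polynomial. Hence $2^{1-n}\le\|P_n\|\le(1+\Lambda_n)2^{1-n}$, which gives the first claim. Also $\|P_n\|\le2\Lambda_n|P_n'(x_k)|$ for all $k<n$.

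Blatt's theorem [4] concerns monic polynomials $p$ of degree $n$ with simple zeros in $[-1,1]$. If $\|p\|\le D2^{-n}$ and $|p'|\ge D^{-1}2^{-n}$ at the zeros, with $D\ge n$, then the number of zeros in any interval $I$ is $n\mu(I)+O(\log n\log D)$. Apply it with $D=n^C$. ∎

*Proof of Corollary 1.6.* We use the correspondence between pivoting and Leja points [5]. After $t$ steps, the active column is a multiple of $(P_t(\xi_i))_i$. The pivots are therefore random Leja points for the uniform measure on $\{\xi_i\}$. For $k<t$,

$$L_{tk}=\frac{P_k(x_t)}{P_k(x_k)},\qquad (L^{-1})_{tk}=-\frac{P_t(x_t)}{(x_t-x_k)P_t'(x_k)}.$$

The second formula holds because row $t$ of $L^{-1}$ annihilates all polynomials of degree less than $t$.

Here $n\le2/\delta$ and $\|p\|\le n^{1/\beta}\|p\|_\beta$. By a union bound, with probability at least $1-\delta$ we have $|P_k(x_k)|\ge\delta^C\|P_k\|$ and $Y(k+1,t,x_k)\le\delta^{-C}$ for all $k<t<n$. Now use (4.2) and the identity preceding (2.5). ∎

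### 5.2 Smooth curves.

Rescale so that $\operatorname{diam}K\le1/2$. The equilibrium measure $\mu$ of $K$ has a smooth positive density with respect to arclength, and

$$\int\log|z-w|\,d\mu(w)=\log\operatorname{cap}K,\qquad z\in K;$$

see [7, 14]. Set

$$E_t=\log\|P_t\|-t\log\operatorname{cap}K\ge0,\qquad \bar E_n=\max_{t\le n}E_t.$$

**Lemma 5.1.** *For each $x\in K$ there is a map $y:K\to\mathbb R\cup\{\infty\}$ such that (4.1) holds for $t\le n$ with $B=C\bar E_n$. Moreover, $|y(z)|\ge c|z-x|$ on $K$, and $|y(z)|\le C|z-x|$ when $|z-x|\le c$.*

*Proof.* We first show that, for $f\in C^2(K)$ with $\int f\,d\mu=0$,

$$\Big|\sum_{j<t}f(x_j)\Big|\le C\|f\|_{C^2}E_t. \tag{5.1}$$

The bounded harmonic extensions of $f$ to the components of $\mathbb C\setminus K$ have gradients at most $C\|f\|_{C^2}$ up to the boundary, by the Schauder estimates [8]. Green's formula then gives

$$f(w)=\mathrm{const}+\int\log|z-w|\,h(z)\,d\mu(z),\qquad |h|\le C\|f\|_{C^2},\quad\int h\,d\mu=0.$$

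Integrating in $w$ shows that the constant is zero. The sum in (5.1) is thus $\int uh\,d\mu$, where $u=\log|P_t|-t\log\operatorname{cap}K$. Since $u\le E_t$ and $\int u\,d\mu=0$, we have $\int|u|\,d\mu\le2E_t$. This proves (5.1).

Parametrize the component containing $x$ by $\gamma(\vartheta)$, $\vartheta\in(-\pi,\pi]$, so that $\gamma(0)=x$ and $\mu$ is a multiple of $d\vartheta$ there. Put $y(\gamma(\vartheta))=\tan(\vartheta/2)$, and $y=\infty$ on the other components. Define

$$\psi(\vartheta,w)=\log|\gamma(\vartheta)-w|-\log|e^{\mathrm i\vartheta}-e^{\mathrm i\vartheta'}|\qquad\text{for }w=\gamma(\vartheta'),$$

omitting the last term when $w$ is on another component.

The function $\psi$ is smooth, and its $\mu$-average in $w$ does not depend on $\vartheta$. So (5.1) applies to $f=\psi(\vartheta,\cdot)-\psi(0,\cdot)$, whose $C^2$ norm is at most $C|\vartheta|\le C|\tan(\vartheta/2)|^{1/2}$. Finally,

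$$\frac{|e^{\mathrm i\vartheta}-e^{\mathrm i\vartheta'}|}{|1-e^{\mathrm i\vartheta'}|}=\cos(\vartheta/2)\,\Big|1-\frac{\tan(\vartheta/2)}{\tan(\vartheta'/2)}\Big|.$$

Together these give (4.1). The bounds on $y$ are immediate. ∎

The error $B|y_t|^{1/2}$ in (4.2) can be absorbed only when $x_t$ is close to $x$. The next lemma handles the times after the last such node.

**Lemma 5.2.** *Let $0<s<1/2$ and $x\in K$. Suppose that $|x_j-x|\ge s$ and $|P_j(x_j)|\ge\tau\|P_j\|$ for $m\le j\le n$. Then $\Delta(m,n,x)\le C_s\log(2/\tau)$.*

*Proof.* Let $r=r(s)>0$ be small. Put $u_0=n$. Let $u_{h+1}$ be the largest $j\in[m,u_h)$ such that $x_j$ is at distance more than $r$ from $x_{u_0},\dots,x_{u_h}$. This selects at most $C_r$ points.

Let $F_h$ be the union of the closed discs of radius $2r$ centred at $x_{u_0},\dots,x_{u_h}$. The curves are smooth and exterior to one another. So $x$ can be joined to a distant circle by a path of bounded length that stays at distance $c_s$ from $K\setminus\{|z-x|<s\}$.

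For small $r$, therefore, $x$ lies in the unbounded component of the complement of $F_h$. By Harnack's inequality, its Green function satisfies $g_h:=G(\infty,x)\ge c_s$, uniformly in $r$ and $h$. Let $\omega_h$ be its harmonic measure at $x$.

Assign each boundary point to the first disc containing it, and let $w_{h,l}$ be the $\omega_h$-mass assigned to disc $l$. Domain monotonicity gives $w_{h+1,l}\le w_{h,l}$ for $l\le h$.

Let $z=x_j$, with $m\le j\le n$, be within distance $r$ of a centre of $F_h$. Then $r\le|z-w|\le1$ on the support of $\omega_h$. By (2.6),

$$\sum_{l\le h}w_{h,l}\log|z-x_{u_l}|\le\log|z-x|-g_h+\int\log\Big(1+\frac{2r}{|z-w|}\Big)d\omega_h(w).$$

For $r\le d\le1$, we have $\log(1+2r/d)\le2\sqrt r+3\log(1/d)/\log(1/r)$. Using (2.6) again, the integral is at most

$$2\sqrt r+\frac{3(g_h+\log(1/s))}{\log(1/r)},$$

which is at most $g_h$ for small $r$. Hence

$$\sum_{l\le h}w_{h,l}\log|z-x_{u_l}|\le\log|z-x|. \tag{5.2}$$

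For $t\le u_h$, put $I_h(t)=\sum_{l\le h}w_{h,l}\log|P_t(x_{u_l})|$. At the unselected times below $u_h$, until the next selected one, (5.2) gives

$$I_h(t+1)-I_h(t)\le\log|x-x_t|.$$

At $t=u_{h+1}$ the same bound holds with an additional $\log(1/s)$. Since mass moves only to the new centre, we also have $I_h(u_{h+1})\le I_{h+1}(u_{h+1})+\log(1/\tau)$. Sum these inequalities, using $\log\|P_n\|\le I_0(n)+\log(1/\tau)$ and $I_h(m)\le\log\|P_m\|$. ∎

*Proof of Theorem 1.2(2).* Fix a small $s$. For $n_0\le m\le n$, let $d(x)=\min_{m\le j\le n}|x-x_j|$, and suppose that $d(x)>0$. Let $t$ be the last time in $[m,n]$ with $|x_t-x|<s$.

Apply Proposition 4.1 and Lemma 5.1 to $\Delta(m,t,x)$. If $t<n$, use $\Delta(t,t+1,x)\le\log(1/d(x))$, and apply Lemma 5.2 and (2.4) to $\Delta(t+1,n,x)$. If there is no such $t$, Lemma 5.2 alone suffices. In every case, for large $n$,

$$\Delta(m,n,x)\le C_s\log n+C\log\frac1{d(x)}+C\sqrt s\,\bar E_n+\frac2\beta\log\Big(1+\sum_{t=m}^nY(m,t,x)\Big). \tag{5.3}$$

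Choose $s$ so that $C\sqrt s\le1/2$. Take $m=n_0$ and integrate (5.3) against $\mu$. The left side becomes $E_n-E_{n_0}$. The second term on the right contributes $O(\log n)$, because $\mu(d\le r)\le Cnr$. So does the last, almost surely, by Jensen's inequality and $\mathbb E\int\sum_tY\,d\mu\le Cn$.

Thus $E_n\le C\log n+\bar E_n/2$ for all large $n$, and hence $\bar E_n\le C\log n$ for all large $n$. Now use (5.3) with $x=x_k$ and $m=m_k$, and conclude by (2.4) and (2.5). ∎

### 5.3 The disc.

Write $d(z)=1-|z|$ and $b_w(z)=(z-w)/(1-\bar wz)$. Partition the open disc into the boxes

$$\{2^{-l-1}<d(z)\le2^{-l},\ \ 2\pi j2^{-l}\le\arg z<2\pi(j+1)2^{-l}\}.$$

Their hyperbolic diameters are bounded.

**Lemma 5.3.** *Let $\varphi$ and $f\ge0$ be $\mathcal F_m$-measurable functions on the open disc. Suppose that $0<\varphi\le1$ and that $\log\varphi$ is $D$-Lipschitz in the hyperbolic metric. Suppose also that, on every box $Q$, the average of $e^f-1$ is at most $D\inf_Q\varphi$. For random Leja points,*

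$$\mathbb E\Big[\exp\Big(c\sum_{m\le j\le n}f(x_j)\Big)\,\Big|\,\mathcal F_m\Big]\le\exp\Big(C\int\frac{\varphi}{d^2}\,d\sigma\Big),$$

*with constants depending on $D$ and $\beta$.*

*Proof.* Let $Q^*$ be a hyperbolic neighbourhood of $Q$ of large fixed radius. If a holomorphic function $p$ has $l$ zeros in $Q$, then

$$\sup_Q|p|^\beta\le\frac{Ce^{-cl}}{\sigma(Q)}\int_{Q^*}|p|^\beta d\sigma. \tag{5.4}$$

To see this, move $Q$ by an automorphism into a fixed disc $|z|\le r_0<1$. For $w$ in this disc, $|b_w|\le r_1<1$ on it, while $|b_w|\ge r_2>r_1$ on a fixed annulus closer to the unit circle. Divide $p$ by the $l$ Blaschke factors, and use subharmonicity of the $\beta$-th power of the modulus of the quotient.

Let $\alpha_j=\mathbb E[\varphi(x_j)\mid\mathcal F_j]$. The sets $Q^*$ have bounded overlap, and $\varphi$ varies by a bounded factor on each. So $\sum_Q\rho_j(Q^*)\sup_Q\varphi\le C\alpha_j$.

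Let $v_j=\varphi(x_j)$ if the box of $x_j$ contains fewer than $l_0$ earlier nodes, and $v_j=0$ otherwise. For a large constant $l_0$, (5.4) applied to $P_j$ gives

$$\mathbb E[v_j\mid\mathcal F_j]\ge\alpha_j/2,\qquad\mathbb E[e^{f(x_j)}-1\mid\mathcal F_j]\le C\alpha_j.$$

For $0<c\le1$ and $0\le v\le1$ we have $e^{cf-v}\le1+c(e^f-1)-v/2$. Hence $\exp\sum_j(cf(x_j)-v_j)$ is a supermartingale for small $c$. Finally,

$$\sum_jv_j\le l_0\sum_Q\sup_Q\varphi\le C\int\varphi\,d^{-2}\,d\sigma.\qquad∎$$

*Proof of Theorem 1.2(3).* The conditional density of $x_j$ with respect to $\sigma$ is polynomially bounded in $j$. So almost surely, for large $n$, we have $d(x_j)\ge\delta:=n^{-C}$ for $n_0\le j\le n$.

For $|x|=1$, let $y(z)=\mathrm i(x-z)/(x+z)$. This maps the disc to the upper half-plane, and

$$\frac{|z-x_j|}{|x-x_j|}=\frac{|1-y(z)/y_j|}{|y(z)+\mathrm i|}\le|1-y(z)/y_j|.$$

Thus (4.1) holds with $B=0$, and $\delta/2\le|y_j|\le2/\delta$. Writing $N(m,x)$ for the number of steep points among $y_m,\dots,y_n$, Proposition 4.1 gives

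$$\Delta(m,n,x)\le C\log n+CN(m,x)+\tfrac2\beta\log Y(m,n,x). \tag{5.5}$$

Let $\omega_k$ be harmonic measure of the disc at $x_k$, and let $G(w,z)=-\log|b_w(z)|$. If $|x_k|=1$, take $\omega_k=\delta_{x_k}$ and $G(x_k,\cdot)=0$. The Poisson–Jensen formula gives

$$\Delta(m_k,n,x_k)=\int\Delta(m_k,n,x)\,d\omega_k(x)+\sum_{m_k\le j<n}G(x_k,x_j). \tag{5.6}$$

We apply Lemma 5.3 twice. If $y(z)$ is steep, then $d(z)\ge c\min(|x-z|,|x+z|)$. We may therefore take

$$f=\mathbf 1_{\{y\text{ steep},\ d\ge\delta\}},\qquad\varphi=\frac{\min(1,d/\delta)}2\Big(\frac{d^2}{|x-z|^2}+\frac{d^2}{|x+z|^2}\Big).$$

Since $1/|b_w|$ is locally integrable, we may also take

$$f=G(x_k,\cdot)\mathbf 1_{\{d\ge\delta\}},\qquad\varphi=\min(1,d/\delta)\,(1-|b_{x_k}|^2).$$

In both cases $D$ is an absolute constant and $\int\varphi\,d^{-2}\,d\sigma\le C\log n$. In the second case this follows because the average of $1-|b_w|^2$ on the circle $|z|=r$ is at most $1-r^2$.

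The measure $\omega_k$ is $\mathcal F_{m_k}$-measurable. By Fubini's theorem and Jensen's inequality, almost surely for large $n$ and all $k<n$,

$$\int N(m_k,x)\,d\omega_k+\int\log(1+Y(m_k,n,x))\,d\omega_k+\sum_{m_k\le j<n}G(x_k,x_j)\le C\log n.$$

Under (2.3), this bound is deterministic. Indeed, $|P_j(x_j)|\le|b_{x_i}(x_j)|\,\|P_j\|$ for $i<j$, so $|b_{x_i}(x_j)|\ge1/2$ when $j\ge n_0$. Each box then contains boundedly many of these nodes, and $f(x_j)\le C\varphi(x_j)$ in both applications.

The theorem follows from (5.5), (5.6) and (2.5). ∎

## 6. General Planar Sets

*Proof of Theorem 1.3.* Rescale so that $\operatorname{diam}K\le1/2$. Let $\delta=n^{-C}$ be the lower bound in (2.4), with $C\ge2$, and put $\ell=\log(1/\delta)$. Fix $x=x_k$ and $m=m_k$.

Let $D_j$ be the closed disc of radius $\delta^2$ centred at $x_j$. For $m\le t\le n$, let $\Omega_t$ be the complement of $\bigcup_{t\le j\le n}D_j$ in the Riemann sphere. Let $G_t$ be its Green function and $\omega_t$ its harmonic measure at $x$. Put

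$$w_{t,j}=\omega_t(\partial D_j),\qquad w_t=w_{t,t}.$$

*First step: the mass of a new disc.* Let $t<n$. The domain $\Omega_{t+1}$ contains the disc of radius $\delta/2$ about $x_t$, and lies in the exterior of $D_n$. Comparing Green functions gives $\ell/2\le G_{t+1}(\cdot,x_t)\le4\ell$ on $\partial D_t$. This function is harmonic in $\Omega_t$ and vanishes on the other circles. Therefore

$$w_t\ell/2\le G_{t+1}(x,x_t)\le4w_t\ell. \tag{6.1}$$

Let $R_t=\lim_{z\to x}(G_t(z,x)+\log|z-x|)$. Comparison with a disc about $x$ and with the exterior of $D_n$ gives $|R_t|\le2\ell$. By Harnack's inequality and (6.1),

$$R_{t+1}-R_t=\int_{\partial D_t}G_{t+1}(z,x)\,d\omega_t(z)\ge\tfrac13w_tG_{t+1}(x_t,x)\ge\tfrac16w_t^2\ell.$$

Hence $\sum_{m\le t<n}w_t^2\le24$, and so $\sum_{m\le t<n}w_t\le5\sqrt n$.

*Second step: comparison of potentials.* Put $I_t=\sum_{j=t}^nw_{t,j}\log|P_t(x_j)|$. Then

$$I_{t+1}=\sum_{j>t}w_{t+1,j}\log|P_t(x_j)|+\sum_{j>t}w_{t+1,j}\log|x_j-x_t|.$$

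The differences $w_{t+1,j}-w_{t,j}$, $j>t$, are nonnegative and sum to $w_t$. By (2.4), the first sum is therefore at most $I_t+w_t\ell$.

For $z\in\partial D_j$ with $j>t$, we have $|x_j-x_t|\le(1+2\delta)|z-x_t|$. By (2.6) and (6.1), the second sum is at most $\log|x-x_t|+4w_t\ell+2\delta$.

Finally, $\log\|P_n\|\le I_n+\ell$ and $I_m\le\log\|P_m\|$. Summing over $t$ gives

$$\Delta(m,n,x)\le\ell+25\ell\sqrt n+2n\delta,$$

and (2.5) completes the proof. ∎

## References

[1] V. Andrievskii and F. Nazarov, *A simple upper bound for Lebesgue constants associated with Leja points on the real line*, J. Approx. Theory 275 (2022), 105699.

[2] J. Beck, *The modulus of polynomials with zeros on the unit circle: a problem of Erdős*, Ann. of Math. 134 (1991), 609–651.

[3] L. Białas-Cież and J.-P. Calvi, *Pseudo Leja sequences*, Ann. Mat. Pura Appl. 191 (2012), 53–75.

[4] H.-P. Blatt, *On the distribution of simple zeros of polynomials*, J. Approx. Theory 69 (1992), 250–268.

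[5] L. Bos, S. De Marchi, A. Sommariva and M. Vianello, *Computing multivariate Fekete and Leja points by numerical linear algebra*, SIAM J. Numer. Anal. 48 (2010), 1984–1999.

[6] M. A. Chkifa, *On the Lebesgue constant of Leja sequences for the complex unit disk and of their real projection*, J. Approx. Theory 166 (2013), 176–200.

[7] J. B. Garnett and D. E. Marshall, *Harmonic Measure*, Cambridge University Press, 2005.

[8] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[10] F. Leja, *Sur certaines suites liées aux ensembles plans et leur application à la représentation conforme*, Ann. Polon. Math. 4 (1957), 8–13.

[11] K. L. Mengersen and R. L. Tweedie, *Rates of convergence of the Hastings and Metropolis algorithms*, Ann. Statist. 24 (1996), 101–121.

[12] C. Pouchol, *Random Leja points*, arXiv:2406.11499 (2024).

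[13] C. Pouchol, *Lebesgue constants of Leja sequences: a universal lower bound and improved upper bounds on the real line*, arXiv:2607.01836 (2026).

[14] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[15] R. Shah and J. Urschel, *Entry growth in Gaussian elimination*, arXiv:2608.19189 (2026).

[16] R. Taylor and V. Totik, *Lebesgue constants for Leja points*, IMA J. Numer. Anal. 30 (2010), 462–486.

[17] V. Totik, *The Lebesgue constants for Leja points are subexponential*, J. Approx. Theory 287 (2023), 105863.
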